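# Inclusive annihilation of $B_{d,s}$ mesons and the R-parity violating solution of the $B\to VV$ polarization anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Wang and Lu found that sneutrino exchange with $|\lambda'_{i23}\lambda'^*_{i22}|=(1.5\text{–}2.1)\times10^{-3}$ can explain the small longitudinal polarization in $B\to\phi K^*$, for $m_{\tilde\nu}=100$ GeV. We show that the same operator makes the $B_s$ annihilate into $s\bar s$ without helicity suppression, with a branching ratio of 6.5–13% in this window. The rate involves no exclusive form factor or strong phase. The ratio $\tau(B_s)/\tau(B_d)$ gives $|\lambda'_{i23}\lambda'^*_{i22}|<1.0\times10^{-3}$ at 95% C.L. for any phase, which closes the window. We then drop the assumption that one product dominates. The inclusive rates form a positive definite quadratic form in all sixteen sneutrino-exchange coefficients of charmless $b$ decay. With every coefficient free and complex, the eight that annihilate the $B_s$ lie in a ball of radius $1.5\times10^{-3}$, and the eight that annihilate the $B_d$ lie in a ball of radius $1.7\times10^{-3}$.

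**PACS Numbers:** 12.60.Jv, 12.39.Hg, 12.38.Bx, 13.25.Hw

## 1 Introduction

Penguin-dominated decays into two light vector mesons are sensitive to the chiral structure of $b\to s$ transitions. Helicity counting in the standard model (SM) favours longitudinal polarization, but about half of the $B\to\phi K^*$ rate is transverse. Penguin annihilation can accommodate this at the cost of parameters that cannot be calculated [2]. The $B\to VV$ data are still studied as a possible sign of new physics [3].

Yang, Wang and Lu (YWL) [1] proposed a solution in R-parity violating (RPV) supersymmetry. Using QCD factorization with one real coupling product at a time, they found a window for $\lambda'_{i23}\lambda'^*_{i22}$ from $B\to\phi K^*$, and further windows from $B\to\rho K^*$ and $\rho\rho$. Other authors argued that the polarization pattern calls for tensor operators, which RPV exchange does not supply [4,6]. Such arguments rely on a model of the exclusive amplitudes. So do the bounds from charmless two-body decays [5,6], which the review [7] regards as only indicative.

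Meson mixing and semileptonic decays give other limits, and some are very tight if exactly one product is nonzero [7,8]. They constrain different operators, however. Semileptonic limits disappear for heavy squarks. A loop contribution to mixing can be cancelled by a tiny tree-level product such as $\lambda'_{i23}\lambda'^*_{i32}$ [8], without any visible effect on nonleptonic decays.

Lifetime ratios test the decay operators themselves. They have been applied to $b\to s\tau\tau$ and other new $b\to s$ operators [9], and to decays with charm [10]. The heavy quark expansion (HQE) is available for a general four-quark basis [11], and the charmless free-quark rates are known at next-to-leading order [12]. The closest work is that of Lang, Nierste and Reeck [13], who constrain one right-handed penguin coefficient with $\tau(B_s)/\tau(B_d)$. We take the use of this ratio from these papers.

Here we apply it to slepton exchange, for which annihilation of the $B_s$ is ten times faster than free $b$-quark decay through the same operator. We close the YWL window without factorizing any exclusive amplitude. We also obtain bounds that hold with all $\lambda'$ products present. To our knowledge both results are new.

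Section 2 derives the inclusive widths and Section 3 lists the inputs. The bounds are given in Section 4, and we conclude in Section 5. The spectator effects are calculated in the appendices.

## 2 Inclusive widths in the heavy quark expansion

### 2.1 The widths in the SM

In the HQE the width of a $b$ hadron is a series of local matrix elements. The free-quark term cancels in lifetime differences. The spectator quark enters directly at order $16\pi^2/m_b^3$, through four-quark operators [14]. We take the SM lifetime ratio from Ref. [15] and calculate the change due to RPV couplings.

One SM operator needs separate attention. After a Fierz transformation, the penguin $O_6$ for $b\to D$ ($D=d,s$) is a product of scalar densities:

$$
\mathcal H_6=-P_D\sum_q(\bar q_Rb_L)(\bar D_Lq_R),\qquad P_D=-4\sqrt2\,G_FV_{tb}V^*_{tD}\Big(C_6+\frac{C_5}{3}\Big). \tag{1}
$$

We have included $O_5$ with the colour factor that it has in annihilation. Penguin effects in $\tau(B_s)/\tau(B_d)$ were studied in Ref. [16].

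### 2.2 R-parity violating effects in the widths

We take $\mathcal W=\lambda'_{ijk}\hat L_i\hat Q_j\hat D^c_k$ in the down-quark mass basis. We set $\lambda''=0$, as proton stability then requires, and assume no other new contribution to the widths. Sneutrino exchange gives

$$
\mathcal H=-\sum_{a,k,n\in\{d,s\}}\Big[R_{akn}(\bar a_Lb_R)(\bar k_Rn_L)+L_{akn}(\bar a_Rb_L)(\bar k_Ln_R)\Big]+\text{h.c.}, \tag{2}
$$

$$
R_{akn}=\sum_i\frac{\lambda'^*_{ia3}\lambda'_{ink}}{m^2_{\tilde\nu_i}},\qquad L_{akn}=\sum_i\frac{\lambda'_{i3a}\lambda'^*_{ikn}}{m^2_{\tilde\nu_i}}. \tag{3}
$$

Each bracket in Eq. (2) is a colour singlet, and $d,s$ stand for generations $1,2$. The YWL operators are Fierz transforms of these, with the same normalization. The SM penguin (1) is included by replacing $L_{qDq}$ with $\hat L_{qDq}=L_{qDq}+P_D$. For the other entries $\hat L=L$.

Charged sleptons give operators $-U_{akn}(\bar a_Lb_R)(\bar k_Rn_L)$ with $a,n\in\{u,c\}$. They affect our observables only through a small remainder, estimated in Appendix B.

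At leading logarithmic order the operators in Eq. (2) run like a product of two scalar densities. Their coefficients at $\mu\simeq m_B$ are therefore larger than at 100 GeV by

$$
\zeta=\big[\overline m_b(\mu)/\overline m_b(100\text{ GeV})\big]^2 . \tag{4}
$$

This is the factor $\eta^{-8/\beta_0}$ of YWL. Mixing into penguin operators is an effect of about 3%.

**Annihilation.** Consider one term $-C(\bar q_Lb_R)\,j$ with $j=\bar k_Rn_L$. The heavy density annihilates the meson:

$$
|\langle0|\bar q_Lb_R|\bar B_q\rangle|=\frac{f_{B_q}m_{B_q}^2}{2(\overline m_b+\overline m_q)}. \tag{5}
$$

The light density creates hadrons with the spectral function

$$
\sum_X(2\pi)^4\delta^4(p-p_X)\,|\langle X|j|0\rangle|^2=\frac{3p^2}{8\pi}R_S . \tag{6}
$$

For five massless flavours and $\mu^2=p^2$ [17],

$$
R_S=1+\frac{17}{3}\frac{\alpha_s}{\pi}+29.15\Big(\frac{\alpha_s}{\pi}\Big)^2 . \tag{7}
$$

Multiplying the square of Eq. (5) by Eq. (6) and dividing by $2m_{B_q}$ gives

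$$
\Gamma_{\rm ann}=K_q|C(\mu)|^2,\qquad K_q=\frac{3f_{B_q}^2m_{B_q}^5}{64\pi(\overline m_b+\overline m_q)^2}\,R_S . \tag{8}
$$

There is no light-quark mass suppression. A single gluon cannot connect the closed colour-singlet light loop to the heavy side, so gluon exchange between the two densities starts at order $\alpha_s^2$. The remaining corrections are deviations of the four-quark matrix elements from vacuum saturation. Sum rules put these at a few per cent [15,18].

**All couplings together.** The spectator can be any of the three light fields in Eq. (2), and Appendix A evaluates each case. For $q=d,s$ define

$$
A_q=\sum_{k,n}\big(|R_{qkn}|^2+|\hat L_{qkn}|^2\big),\qquad A=A_d+A_s, \tag{9}
$$

$$
\Pi_q=\frac1{36}\sum_{a,k}\Big(|R_{akq}|^2+|\hat L_{akq}|^2+6\,{\rm Re}\,R_{akq}\hat L^*_{kaq}\Big). \tag{10}
$$

The spectator contribution to the $B_q$ width is then

$$
\Gamma^{\rm spec}_q=K_q\,(A_q-\epsilon\,\Pi_q). \tag{11}
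$$

The second term is Pauli interference, which we evaluate at lowest order. Its weight relative to Eq. (8) is

$$
\epsilon=\frac{m_b^2(\overline m_b+\overline m_q)^2}{m_{B_q}^4R_S}\simeq0.3 .
$$

For complex $u,v$, the form $|u|^2+|v|^2+6\,{\rm Re}\,uv^*$ lies between $-2$ and $4$ times $|u|^2+|v|^2$. Each coefficient belongs to exactly one such pair in Eq. (10). Hence

$$
-\frac{N_q}{18}\le\Pi_q\le\frac{N_q}{9},\qquad N_q=\sum_{a,k}\big(|R_{akq}|^2+|\hat L_{akq}|^2\big),\qquad N_d+N_s=A . \tag{12}
$$

It follows that

$$
\frac{\Gamma_d^{\rm spec}}{K_d}+\frac{\Gamma_s^{\rm spec}}{K_s}\ \ge\ \Big(1-\frac\epsilon9\Big)A . \tag{13}
$$

No choice of phases or relative sizes can therefore hide the sixteen coefficients.

Finally, the three-body decay of a free quark adds the same width to every $b$ hadron. The chiralities of the final quarks prevent interference between the terms of Eq. (2), so

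$$
\Gamma^{\rm free}=\frac{3m_b^5}{6144\pi^3}\,A . \tag{14}
$$

### 2.3 The lifetime ratio and the charmless branching ratio

From now on all coefficients are given at 100 GeV, in units of $10^{-3}/(100\text{ GeV})^2$. Widths are given in per cent of the measured total width. Let $k_q$ and $\gamma$ be the values of Eqs. (8) and (14) for a unit coefficient, including the factor $\zeta^2$.

The first observable is the difference $\delta$ between the SM and measured values of $\tau(B_s)/\tau(B_d)$. The term (14) cancels in it, and Eq. (11) gives

$$
\delta=k_s(A_s-\epsilon\Pi_s)-k_d(A_d-\epsilon\Pi_d)-(k_s-k_d)A_0+t . \tag{15}
$$

Here $A_0=|P_s|^2+|P_d|^2$ is the SM value of both $A_s$ and $A_d$, and we neglect $\epsilon/36$ in this subtraction. The term $t$ is the remainder of Appendix B. Since $k_d<k_s<2k_d$, Eq. (12) implies

$$
-\frac{k_d}{9}A\ \le\ k_s\Pi_s-k_d\Pi_d\ \le\ \frac{k_s}{9}A . \tag{16}
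$$

The second observable is the branching ratio $y$ into final states without open or hidden charm, averaged over the $b$ hadrons produced in $Z$ decays. Let $F_H$ be the production fractions and $y_u$ the SM $b\to u$ contribution. We discard the baryons and all other charmless channels, whose rates are non-negative. This leaves

$$
y-y_u\ \ge\ (F_u+F_d+F_s)\,\gamma A+F_dk_d(A_d-\epsilon\Pi_d)+F_sk_s(A_s-\epsilon\Pi_s). \tag{17}
$$

Equation (15) measures a difference of $A_s$ and $A_d$, while Eq. (17) bounds a sum. Together they bound both.

## 3 Input Parameters

**A. Masses and couplings.** We use $\mu=5.3$ GeV and $\alpha_s(\mu)=0.21$. The running masses are $\overline m_b(\mu)=4.00$ GeV, $\overline m_s(\mu)=0.075$ GeV and $\overline m_b(100\text{ GeV})=2.84$ GeV. Then $\zeta=1.98$ and $R_S=1.51$. In the lowest-order terms we use $m_b=4.57$ GeV.

**B. Decay constants and lifetimes.** We take [15,19]

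| | $f_{B_q}$ | $m_{B_q}$ | $\tau$ |
|---|---|---|---|
| $B_s$ | 230.3 MeV | 5.367 GeV | 1.520 ps |
| $B_d$ | 190.0 MeV | 5.280 GeV | 1.517 ps |

These give $K_s=0.320\text{ GeV}^5$ and $K_d=0.208\text{ GeV}^5$. A unit coefficient corresponds to $C(\mu)=1.98\times10^{-7}\text{ GeV}^{-2}$, so

$$
k_s=2.9,\qquad k_d=1.9,\qquad\gamma=0.28 . \tag{18}
$$

**C. The SM penguin.** With $C_6+C_5/3\simeq-0.036$ and $|V_{ts}|=0.041$, Eq. (1) gives

$$
|P_s|=0.5\pm0.2,\qquad|P_d|=0.1\pm0.1,\qquad A_0=0.26\pm0.20 .
$$

The errors allow for penguin contractions and for the chromomagnetic operator.

**D. The data.** The SM predicts $\tau(B_s)/\tau(B_d)=1.0132\pm0.0072$ [15], and the measured value is $1.0017\pm0.0034$. These are the values used in Ref. [13]. Thus

$$
\delta=1.15\pm0.80 . \tag{19}
$$

DELPHI measured $y=0.7\pm2.1$ [20] from the impact parameters of the decay tracks. We assume that annihilation events, which have a single decay vertex, are counted as charmless in that analysis.

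We use $F_u=F_d=0.408$ and $F_s=0.100$ [19]. The measured $\mathcal Br(B\to X_u\ell\nu)\simeq0.18\%$, multiplied by about $2.35+3.3$ for the semileptonic and hadronic channels, gives $y_u=1.0\pm0.2$.

**E. Theoretical uncertainties.** We assign a common error of 20% to Eq. (18). It covers matching corrections, penguin mixing, nonfactorizable terms and higher orders. We take $\epsilon=0.3\pm0.3$. Appendix B gives $t=0\pm0.25\|R\|$, where $\|R\|^2=\sum|R_{akn}|^2\le A$. These errors are estimates, and we add them in quadrature. All limits are one-sided at 95% C.L.

## 4 Numerical results and Analysis

We first switch on one coefficient, of modulus $x$ and arbitrary phase. For the least favourable phase, Eq. (15) predicts a shift of size $D=cx^2-bx$, with an error $sx$ on the linear term. The shift is positive for $a=s$ and negative for $a=d$. The limit is the solution of

$$
D-\delta_0=1.645\sqrt{0.80^2+(0.2D)^2+s^2x^2}. \tag{20}
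$$

For $a=s$ we set $\delta_0=1.15$. For $a=d$ the central value (19) has the opposite sign to the prediction. We then set $\delta_0=0$, so that the limit does not profit from this fluctuation.

Table I gives the results. For heavier sneutrinos the limits scale as $(m_{\tilde\nu}/100\text{ GeV})^2$. This is conservative, because the extra running increases the coefficients.

**Table I.** Bounds on the moduli of $\lambda'$ products, in units of $10^{-3}(m_{\tilde\nu}/100\text{ GeV})^2$. The YWL limits are for the less constrained sign. "Earlier" lists representative one-product limits from exclusive decays [1,5,6]. The last column is derived in Section 4.4, and a dagger means that it applies to $|L+P_D|$.

| Product | Coefficient | $(c,b,s)$ | YWL | Earlier | One product | All free |
|---|---|---|---|---|---|---|
| $\lambda'_{i23}\lambda'^*_{i22}$ | $R_{sss}$ | (2.88, 0.07, 0.27) | [1.5, 2.1] | 2.3 | **1.0** | **1.5** |
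| $\lambda'_{i22}\lambda'^*_{i32}$ | $L_{sss}$ | (2.88, 2.88, 1.15) | – | 2.3 | 2.0 | 1.5† |
| $\lambda'_{i23}\lambda'^*_{i11}$ | $R_{sdd}$ | (2.90, 0.05, 0.27) | ≤1.5, [1.6, 4.0] | 2.1 | 1.0 | 1.5 |
| $\lambda'_{i11}\lambda'^*_{i32}$ | $L_{sdd}$ | (2.90, 0, 0) | ≤4.1 | – | 1.0 | 1.5 |
| $\lambda'_{i21}\lambda'^*_{i31}$ | $L_{dsd}$ | (1.88, 1.88, 0.75) | ≤5.1 | 2.45 | 1.8 | 1.7† |
| $\lambda'_{i13}\lambda'^*_{i12}$ | $R_{dsd}$ | (1.88, 0, 0.25) | – | 2.8 | 0.9 | 1.7 |
| $\lambda'_{i11}\lambda'^*_{i31}$ | $L_{ddd}$ | (1.88, 0.38, 0.38) | [0.86, 2.5], [6.3, 8.0] | 16 | 1.0 | 1.7† |
| $\lambda'_{i13}\lambda'^*_{i11}$ | $R_{ddd}$ | (1.88, 0.01, 0.25) | – | – | 0.9 | 1.7 |

### 4.1 The $B\to\phi K^*$ couplings

The YWL solution needs $1.5\le|R_{sss}|\le2.1$. By Eq. (18), it predicts

$$
\mathcal Br(B_s\to s\bar s)=6.5\%\text{–}13\%,\qquad\tau(B_s)/\tau(B_d)=0.95\text{–}0.89 .
$$

At the lower edge $D=6.4\pm1.3$, which is $3.3\sigma$ above Eq. (19). The bound is

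$$
|\lambda'_{i23}\lambda'^*_{i22}|<1.0\times10^{-3}\,(m_{\tilde\nu}/100\text{ GeV})^2 . \tag{21}
$$

The main SM uncertainty is flavour breaking in the Darwin term. The older and least favourable prediction $\tau(B_s)/\tau(B_d)=1.028\pm0.011$, quoted in Ref. [15], would change the limit to 1.4. The window would still be closed.

We can also estimate how much of the anomaly this coupling can still explain. This is the only place where we factorize an exclusive amplitude. At lowest order the new transverse amplitude is $\zeta R_{sss}h/(8N_C)$, where

$$
h=f_\phi m_\phi\Big[(m_B+m_{K^*})A_1^{BK^*}+\frac{2m_Bp_c}{m_B+m_{K^*}}V^{BK^*}\Big]\simeq0.85\text{ GeV}^3
$$

with the inputs of YWL. Its helicity is opposite to that of the dominant SM transverse amplitude. It therefore adds $0.4\times10^{-6}|R_{sss}|^2$ to the branching ratio.

The tables of YWL give a measured transverse branching ratio of $4.8\times10^{-6}$ and an SM value of $0.6\times10^{-6}$. Equation (21) allows about a tenth of the difference.

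### 4.2 The $B\to\rho K^*$ couplings

YWL found a separate window $1.6\le|R_{sdd}|\le4.0$ from $B^+\to\rho^+K^{*0}$. This operator is colour suppressed in that decay, but colour allowed in $B_s\to d\bar d$. The window implies $\mathcal Br(B_s\to d\bar d)=7\%\text{–}46\%$ and is excluded.

The product $\lambda'_{i13}\lambda'^*_{i12}$ cancels in $B^+\to\rho^0K^{*+}$ for degenerate sleptons and was left unconstrained by YWL. It does not cancel in the inclusive width.

### 4.3 The $B\to\rho\rho$ couplings

The window $6.3\le|L_{ddd}|\le8.0$ would make more than 70% of all $B_d$ decays proceed through $B_d\to d\bar d$. It is excluded. Of the second window, $[0.86,2.5]$, only the part below 1.0 remains.

### 4.4 All couplings at once

We now let all sixteen coefficients be free and complex. Inserting Eqs. (12), (16) and (18) into Eqs. (15) and (17) gives

$$
2.80A_s-2.00A_d\ \le\ \delta+A_0-t\ \le\ 2.97A_s-1.83A_d, \tag{22}
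$$

$$
0.52A_s+1.00A_d\ \le\ y-y_u . \tag{23}
$$

**Only $\lambda'_{i23}$ and $\lambda'_{i32}$ couple to the $b$ quark.** This case contains the YWL solutions for both $\phi K^*$ and $\rho^+K^{*0}$, and the coupling needed to cancel a loop effect in $B_s$ mixing. Here $A_d=A_0$, so Eq. (22) becomes $2.80A_s\le\delta+3.0A_0-t$. The lifetime ratio alone gives

$$
\sqrt{A_s}<1.2 . \tag{24}
$$

The YWL window is thus closed for any values of the other seven coefficients in this sector.

**No restriction.** Adding twice Eq. (23) to the first inequality of Eq. (22) eliminates $A_d$:

$$
3.84A_s\ \le\ 2(y-y_u)+\delta+A_0-t=0.8\pm4.4 . \tag{25}
$$

The error includes $t$ and the variation of $\epsilon$, both evaluated at $A=5$. The second inequality of Eq. (22) eliminates $A_s$ from Eq. (23):

$$
1.32A_d\ \le\ y-y_u-0.175\,(\delta+A_0-t)=-0.55\pm2.1 . \tag{26}
$$

We again replace the negative central value by zero, and we include the 20% error on the left-hand sides. This gives $A_s<2.24$ and $A_d<2.8$, consistent with the value of $A$ used in the errors. In terms of the couplings,

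$$
\boxed{\ \sum_{k,n}\big(|R_{skn}|^2+|\hat L_{skn}|^2\big)<1.5^2,\qquad\sum_{k,n}\big(|R_{dkn}|^2+|\hat L_{dkn}|^2\big)<1.7^2\ } \tag{27}
$$

in units of $[10^{-3}/(100\text{ GeV})^2]^2$.

These bounds hold for arbitrary phases and do not depend on the squark or gaugino masses. For comparison, DELPHI's limit of 3.7% on additional charmless decays [20], combined with the free-quark rate (14) alone, gives only $\sqrt A<3.6$.

The YWL window begins where Eq. (27) ends. Its lower edge is therefore only marginally excluded in this most general case. Reaching that edge requires a second set of couplings, of similar size, to shorten the $B_d$ lifetime. Occupying the $\phi K^*$ and $\rho^+K^{*0}$ windows together needs $A_s\ge1.5^2+1.6^2=4.8$, more than twice the limit.

Equation (27) depends on the DELPHI measurement, and doubling its error would change 1.5 to 2.0. Equations (21) and (24) do not use that measurement.

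## 5 Conclusions

The sneutrino operators proposed for the $B\to VV$ polarization anomaly also annihilate neutral $B$ mesons into light quarks. The rate is large and is fixed by the decay constant and perturbative QCD. The measured ratio $\tau(B_s)/\tau(B_d)$ excludes the YWL solution for $B\to\phi K^*$. It lowers the limit on $|\lambda'_{i23}\lambda'^*_{i22}|$ from charmless decays from $2.3\times10^{-3}$ to $1.0\times10^{-3}$, without a model of exclusive amplitudes. It also excludes the separate $\rho^+K^{*0}$ window and the upper $\rho\rho$ window.

Positivity extends the result to all sixteen coefficients at once. For $\lambda'_{i23}\lambda'^*_{i22}$, the limit with every coupling free is stronger than the earlier limit from charmless decays with only one product present.

The analysis assumes the validity of the HQE and the uncertainties of Section 3. It does not cover $\lambda''$ couplings. If exactly one product is nonzero, mixing or semileptonic limits can be tighter than ours [1,8], but they can be evaded in ways that leave Eq. (27) intact. A modern measurement of the inclusive charmless branching ratio would improve Eq. (27) directly.

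## Appendix A. The spectator effects

The lowest-order coefficients below are special cases of the general expansion [11]. We derive them to make the relative weights in Eq. (11) explicit.

Write $\Gamma=\langle\mathcal T\rangle\equiv\langle B|\mathcal T|B\rangle/2m_B$, and define

$$
O_V=(\bar b_L\gamma_\mu q_L)(\bar q_L\gamma^\mu b_L),\qquad O_S=(\bar b_Rq_L)(\bar q_Lb_R).
$$

A tilde denotes crossed colour indices. Parity-reflected operators have the same matrix elements. In the static limit, vacuum saturation gives

$$
\langle O_V\rangle=\langle O_S\rangle=w\equiv\frac{f_B^2m_B}{8},\qquad\langle\tilde O_V\rangle=\langle\tilde O_S\rangle=\frac w3 .
$$

Two light quarks are hard, with total momentum $m_bv$. Their phase space is $1/8\pi$, and the angular average is

$$
\overline{p_1^\mu p_2^\nu}=\frac{m_b^2}{12}\,(g^{\mu\nu}+2v^\mu v^\nu). \tag{A1}
$$

Consider the operator $-R(\bar a_Lb_R)(\bar k_Rn_L)$.

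**(i) The spectator is $a$.** The spin and colour sum over the hard pair is $6\,p_1\!\cdot p_2=3m_b^2$. Hence

$$
\mathcal T_1=|R|^2\frac{3m_b^2}{8\pi}O_S,\qquad\langle\mathcal T_1\rangle=|R|^2\Gamma_1,\qquad\Gamma_1=\frac{3m_b^2w}{8\pi}. \tag{A2}
$$

This is the static, lowest-order limit of Eq. (8), and $\epsilon=\Gamma_1/K_q$.

**(ii) The spectator is $k$.** The Fierz form of the operator is $\frac R2(\bar k^\alpha_R\gamma^\mu b^\beta_R)(\bar a^\beta_L\gamma_\mu n^\alpha_L)$. By Eq. (A1), the hard left-handed current gives the tensor $m_b^2(v^\mu v^\nu-g^{\mu\nu})/12\pi$. Therefore

$$
\mathcal T_2=|R|^2\frac{m_b^2}{48\pi}\big(\tilde O_S-\tilde O_V\big). \tag{A3}
$$

This vanishes in vacuum saturation. A deviation of $0.1w$ in the bracket would give only $\Gamma_1/180$.

**(iii) The spectator is $n$.** Cutting the $a$ and $k$ lines gives

$$
\mathcal T_3=|R|^2\frac{m_b^2}{96\pi}(g^{\mu\nu}+2v^\mu v^\nu)(\bar b_R\gamma_\mu b_R)(\bar q_L\gamma_\nu q_L).
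$$

By a Fierz transformation, the $g^{\mu\nu}$ term is $-2\tilde O_S$. For a static quark, $2v^\mu v^\nu\,\bar b_R\gamma_\mu b_R=\bar b\gamma^\nu b$, so the second term is $\tilde O_V-2\tilde O_S$. Thus

$$
\mathcal T_3=|R|^2\frac{m_b^2}{96\pi}\big(\tilde O_V-4\tilde O_S\big),\qquad\langle\mathcal T_3\rangle=-\frac{|R|^2}{36}\Gamma_1 . \tag{A4}
$$

The $\hat L$ operators give the same results by parity.

**Interference.** Two terms interfere only if their hard pairs agree in flavour and chirality. In cases (i) and (ii), the four pairs produced by $R$ and $\hat L$ have four different chirality assignments. There is then no interference, even for $b\to ss\bar s$.

In case (iii), $R_{akn}$ and $\hat L_{kan}$ both produce $a_Lk_R$. Their cross term is

$$
\mathcal T_3'=R\hat L^*\frac{m_b^2}{96\pi}(g^{\mu\nu}+2v^\mu v^\nu)(\bar b_L\gamma_\mu q_L)(\bar q_R\gamma_\nu b_R)+\text{h.c.}
$$

The product of these two colour-singlet currents has the matrix element $-w\,v_\mu v_\nu$. Hence

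$$
\langle\mathcal T_3'\rangle=-\tfrac16\,{\rm Re}(R\hat L^*)\,\Gamma_1 . \tag{A5}
$$

Summing Eqs. (A2)–(A5) over flavours gives Eqs. (9)–(11).

## Appendix B. Charged sleptons and the SM tree operators

In the $U$ operators only $k$ is a down-type quark, so only case (ii) occurs in $B_d$ and $B_s$. The $|U|^2$ term is negligible, like Eq. (A3). The leading effect is interference with the SM tree operators for $b\to c\bar cs$ in $B_s$ and for $b\to c\bar ud$ in $B_d$.

With $z=m_c^2/m_b^2\simeq0.07$, the hard tensor becomes $m_b^2(\alpha v^\mu v^\nu-\beta g^{\mu\nu})/12\pi$. Here

$$
\alpha-\beta=3z\sqrt{1-4z}\simeq0.18\quad(c\bar c),\qquad\alpha-\beta=\tfrac32z(1-z)^2\simeq0.09\quad(c\bar u).
$$

The interference is therefore bounded by

$$
|\Delta\Gamma|\le2\sqrt2\,G_F|V_{cb}|\,|U(\mu)|\,\frac{m_b^2w}{12\pi}\Big[\Big|C_2+\frac{C_1}3\Big|(\alpha-\beta+\rho)+2C_1\rho\Big].
$$

In the convention of YWL, $C_1\simeq1.1$ and $|C_2+C_1/3|\simeq0.2$. The parameter $\rho$ measures the departure from vacuum saturation. We allow $\rho=0.05$, about twice the errors of the sum-rule bag parameters used in Ref. [15].

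For a unit coefficient the result is 0.19% in $B_s$ and 0.11% in $B_d$. The analogous interference with $O_{3,4}$ is much smaller. The Cauchy–Schwarz inequality then gives $|t|\le0.25\|U\|$.

We take $\|U\|\le\|R\|$. This follows from $SU(2)_L$ for one slepton flavour or for degenerate flavours, because $m_{\tilde e_L}\ge m_{\tilde\nu}$ and the Cabibbo rotation preserves the norm. We neglect $V_{ub}$ and $V_{cb}$ in the slepton vertices. This is the only place where a relation between charged and neutral couplings is used.
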